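# Bounding cosmic-ray antinuclei fluxes from Galactic dark matter for arbitrary reacceleration and halo profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiproton data limit the antideuteron and antihelium fluxes that dark matter can produce. These ceilings have so far been computed for selected halo profiles and transport parameters, although reacceleration alone can change a predicted antihelium count by two orders of magnitude. In this paper, we derive ceilings that hold for every Alfvén speed, dark matter distribution and injection spectrum, with energy losses, tertiary production and a constant wind included. Geometry enters only through a mean optical depth, which we bound in closed form. For a 50 GeV candidate with standard coalescence, representative inputs give an energy-integrated antihelium flux below $4.5\times10^{-8}\,\epsilon\ (\mathrm{m^2\,s\,sr})^{-1}$, where $\epsilon\le1$ is the dark matter fraction of the antiproton flux. The antideuteron flux in the GAPS window is below $1.1\times10^{-5}\,\epsilon\ (\mathrm{m^2\,s\,sr\,GeV}/n)^{-1}$. No placement of the sources raises these values by more than a factor of 3.3. We also show that fluxes evaluated at the profiled cross-section limit underestimate the 95% CL maximum, which is about 25% higher.

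## I. Introduction

The cosmic-ray antiproton spectrum has been measured by BESS-Polar II, PAMELA and AMS-02 [1–3], and GAPS has made its first science flight [4]. Heavier antinuclei have no confirmed detection. They are attractive probes of dark matter (DM) because their secondary background is very small at low energy [5].

An annihilation that yields antinuclei also yields antiprotons, so antiproton data restrict the signal [6–9]. The closest work to ours is that of Stefanuto et al. [10], who computed the maximal allowed $\overline{\mathrm D}$ and ${}^3\overline{\mathrm{He}}$ fluxes for an NFW halo and the BIG and QUAINT transport models. They found that GAPS can detect antideuterons only for $m_\chi\lesssim10$ GeV in BIG, and that antihelium lies three to four orders of magnitude below experimental reach. Antiproton and antideuteron fluxes have since been tabulated for nine transport benchmarks and three profiles [11].

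Such calculations cover only the configurations sampled. Transport largely cancels in flux ratios if particles keep their rigidity [8, 12], but reacceleration spoils this argument. Cholis, Linden and Hooper [13] found that raising the Alfvén speed $V_a$ from 10 to 60 km/s increases the AMS-02 antihelium count by two orders of magnitude. They also noted that $V_a$ need be large only where the DM is dense.

In this paper, we replace the scan over configurations with inequalities. First, we prove a lower bound on the antiproton signal that is independent of the strength and location of reacceleration. Second, we bound the optical depth on which it depends, for any DM distribution. Third, we correct the statistical prescription for maximal fluxes in Ref. [10]. Fourth, we prove upper bounds on the antinuclei fluxes that are also independent of reacceleration.

The separation of spatial paths from energy evolution comes from the weighted slab method [14] and the stochastic formulation of transport [15]. Barrier functions and Jensen's inequality are standard tools. To our knowledge, the resulting bounds are new. They extend the range of validity of the benchmark ceilings and do not lower their numerical values. All numbers below follow from closed formulas and the stated inputs.

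## II. Production of primary antinuclei from dark matter

Let $R$ be the absolute rigidity, in GV. We take the source of species $i$ to be $q(\vec x)N_i(R)$, where $q\ge0$ is the annihilation rate per unit volume and $N_i$ is the yield per annihilation and unit rigidity. Both functions are arbitrary, so clumps, spikes and decaying DM are covered. Antineutrons count as antiprotons, and antitritons as antihelium.

For an antinucleus of mass number $A$ and absolute charge $Z$, our numerical results need three properties of the spectra:

$$
\mathcal N_A=\int N_A\,dR,\qquad 
\hat N_A=\sup_R\,N_A(R)\max\!\Big(1,\frac{R}{2\,\mathrm{GV}}\Big),\tag{1}
$$

$$
Y=\int_{R_1}^\infty\big[1-(R_1/R)^\gamma\big]N_{\bar p}\,dR .\tag{2}
$$

Thus $Y$ counts antiprotons above a soft threshold. Section IV gives $\gamma=7/3$ and $R_1\simeq1.7$ GV.

Our reference case is a 50 GeV particle annihilating into $b\bar b$, for which Ref. [16] reports

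$$
\mathcal N_{\overline{\rm D}}/\mathcal N_{\bar p}=1.4\times10^{-4},\qquad 
\mathcal N_{\overline{\rm He}}/\mathcal N_{\bar p}=3.4\times10^{-8}.\tag{3}
$$

Hadron spectra at this energy are roughly Gaussian in $\ln R$ [17]. We take unit width, with the antiproton peak at 2.5 GV and the antinucleus peaks at the same velocity. This gives

$$
Y\simeq0.5\,\mathcal N_{\bar p},\qquad \hat N_A\simeq0.2\,\mathcal N_A\ \mathrm{GV^{-1}}.\tag{4}
$$

Equation (4) is an estimate used for illustration. No derivation relies on it.

## III. Galactic propagation and solar modulation

### A. Transport equation

The density $n(\vec x,R)$ per unit rigidity of each species obeys

$$
-K\,\nabla\!\cdot\!(\mathsf A\nabla n)
-\partial_R\!\left[\frac{wR^4}{K}\,\partial_R\frac{n}{R^2}+g\,\ell R\,n\right]
+g\,\Gamma n-g\!\int_R^\infty\! t(R,R')\,n(R')\,dR'=qN .\tag{5}
$$

The diffusion tensor is $K(R)\mathsf A(\vec x)$, with $\mathsf A$ symmetric and positive definite. The gas profile is $g(\vec x)\ge0$. Per unit of $g$, the loss rate is $\ell=-d\ln R/dt\ge0$ and the inelastic rate is $\Gamma$. The tertiary kernel $t\ge0$ satisfies $\int t(R,R')\,dR\le\Gamma(R')$.

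Reacceleration has the usual form $K_{pp}=w\,p^2/K$, with $w\propto V_a^2$ [18]. **The function $w(\vec x)\ge0$ is arbitrary.** The functions $\mathsf A$, $g$, $w$ and $q$ are common to all species. Particles are lost at the halo boundary or on slowing below about 1 MeV/$n$.

The model of Ref. [10] has $\mathsf A=1$ in a cylinder of radius 20 kpc and half-height $L$, with $g=2h\delta(z)$ and $w\propto\delta(z)$. It also has a wind term $\partial_z(V_c\,\mathrm{sgn}(z)\,n)$, whose adiabatic loss adds $V_c/3h$ to $\ell$. Setting $n=e^{V_c|z|/2K}\tilde n$ gives

$$
-K\partial_z^2n+\partial_z(V_c\,\mathrm{sgn}(z)\,n)
=e^{V_c|z|/2K}\Big[-K\partial_z^2+V_c\delta(z)+\frac{V_c^2}{4K}\Big]\tilde n .\tag{6}
$$

Energy changes and observation both occur at $z=0$, where $\tilde n=n$. The wind is therefore equivalent to three changes in Eq. (5):

- $\Gamma$ increases by $V_c/2h$, which is understood from now on.
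- An absorption rate $V_c^2/4K$ acts throughout the halo.
- The source is multiplied by $e^{-V_c|z|/2K}\le1$.

Our derivations cover this model for any $V_c$, and the general geometry of Eq. (5) for $V_c=0$.

### B. IS flux calculation: average over paths

Introduce the clock $ds=K\,dt$. In this clock the position diffuses with generator $\nabla\cdot\mathsf A\nabla$, independently of species and rigidity. Along a given path, functions of the rigidity evolve with the generator

$$
\mathcal G\psi=\frac1K\left[\frac{w}{R^2}\partial_R\Big(\frac{R^4}{K}\partial_R\psi\Big)-g\ell R\,\partial_R\psi-\Big(g\Gamma+\frac{V_c^2}{4K}\Big)\psi+g\!\int t(R',R)\psi(R')\,dR'\right].\tag{7}
$$

Let $W(\vec x)\geq0$ solve $-\nabla\cdot(\mathsf A\nabla W)=q$ and vanish on the boundary. Its value $W_\odot$ at the Sun is the total weight of the paths from the sources to the observer. Since $Kn$ is the occupation density in the clock $s$, any bounded $\psi$ satisfies

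$$
\int\psi\,Kn_\odot\,dR=W_\odot\Big\langle\int N(R)\;\mathbb E_R[\psi]\;dR\Big\rangle .\tag{8}
$$

The brackets denote the normalized average over paths, which is the same for all species. The quantity $\mathbb E_R[\psi]$ is the mean final value of $\psi$ on a given path for injection at $R$. It includes the wind's source factor, and lost particles contribute zero.

The interstellar (IS) flux per unit kinetic energy per nucleon and the energy-integrated flux are

$$
\Phi=\frac{c}{4\pi}\frac AZ\,n_\odot,\qquad F=\frac{c}{4\pi}\int\beta\,n_\odot\,dR .\tag{9}
$$

### C. TOA fluxes: solar modulation

Our inequalities concern IS fluxes. To compare with top-of-atmosphere (TOA) data we use the force-field approximation [19], as in Ref. [10]:

$$
\Phi^{\rm TOA}(E)=\frac{E(E+2m_p)}{E'(E'+2m_p)}\,\Phi(E'),\qquad E'=E+\frac ZA\,e\phi_{\rm FF},\tag{10}
$$

where $E$ is the kinetic energy per nucleon. This can only reduce $F$.

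## IV. Results on antiproton fluxes

### A. Derivation of a lower bound on the signal

In this section $K$, $\Gamma$ and $\ell$ refer to antiprotons. Fix a threshold $R_0$ and suppose that, for some $0\le d<1$,

$$
\frac{d\ln K}{d\ln R}\le d\qquad\text{for }R\ge R_0 .\tag{11}
$$

With all extrema taken over $R\ge R_0$, define

$$
\gamma=3-d,\qquad K_*=\inf K,\qquad \alpha=\sup\frac{\Gamma}{K},\qquad \lambda=\sup\frac{\ell}{\Gamma}.
$$

We require $K_*>0$ and $\gamma\lambda\le2$. Ionization and Coulomb losses give $\lambda\simeq0.1$ for $R_0=1.5$ GV. A wind cannot violate the condition, because it contributes to $\ell$ and $\Gamma$ in the ratio $2/3$.

To a path starting at height $z_0$ we assign the optical depth

$$
\theta=\frac{V_c|z_0|}{2K_*}+\int\dot\theta\,ds,\qquad \dot\theta=\alpha g+\frac{V_c^2}{4K_*^2},\tag{12}
$$

and we write $\bar\theta=\langle\theta\rangle$. Neither depends on $w$.

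Reacceleration is a diffusion in three-dimensional momentum space, and such a diffusion is transient. However fast it is, a particle above $R_0$ has a finite chance of never diffusing down to $R_0$. To use this fact, fix a path, let $\Delta(s)$ be the depth remaining after time $s$, and set

$$
\Psi(s,R)=e^{-\Delta}\,[1-X]_+,\qquad X=\big(R_0e^{\lambda\Delta}/R\big)^\gamma ,\tag{13}
$$

where $[y]_+=\max(y,0)$.

We claim that $(\partial_s+\mathcal G)\Psi\ge0$. Where $\Psi>0$ we have $R>R_0$ and

$$
\partial_s\Psi=\dot\theta\,\Psi+\gamma\lambda\dot\theta\,e^{-\Delta}X .\tag{14}
$$

The four terms of Eq. (7) behave as follows.

1. Reacceleration gives a non-negative multiple of $\partial_R(R^d/K)$, which is non-negative by Eq. (11). The kink at $X=1$ is convex and adds a non-negative contribution.
2. Losses give $-(g\ell/K)\gamma e^{-\Delta}X$. The second term of Eq. (14) compensates this, since $g\ell/K\le\lambda\dot\theta$.
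3. Absorption gives at least $-\dot\theta\Psi$, which the first term of Eq. (14) compensates.
4. The tertiary term is non-negative.

Where $X>1$ only the tertiary term remains, so the claim holds everywhere.

The mean of $\Psi$ therefore cannot decrease along the path. At the observer, $\Psi$ equals $\psi_0=[1-(R_0/R)^\gamma]_+$. Including the source factor, we obtain

$$
\mathbb E_R[\psi_0]\ge f(\theta)\equiv e^{-\theta}\big[1-xe^{\gamma\lambda\theta}\big]_+,\qquad x=(R_0/R)^\gamma .\tag{15}
$$

The function $f$ is non-increasing. Where it is positive,

$$
f''=e^{-\theta}\big[1-(1-\gamma\lambda)^2xe^{\gamma\lambda\theta}\big]\ge0,
$$

because $\gamma\lambda\le2$. Its slope jumps upward where it reaches zero. Hence $f$ is convex, and $\langle f(\theta)\rangle\ge f(\bar\theta)$.

Inserting this in Eq. (8) yields

$$
\boxed{\;\frac{c\,W_\odot}{4\pi}\le\frac{e^{\bar\theta}I}{Y}\;},\qquad I\equiv\int\psi_0\,K_{\bar p}\,\Phi^{\rm DM}_{\bar p}\,dR ,\tag{16}
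$$

with $R_1=R_0e^{\lambda\bar\theta}$ in Eq. (2). Any upper bound on $\bar\theta$ may be used in its place.

### B. Optical depth for an arbitrary DM distribution

We now bound $\bar\theta$ in the cylinder. For a source at height $z$ and horizontal distance $\rho$ from the Sun, paths of duration $s$ have weight $k(s)p_z(s)$. Here $k$ and $p_z$ are the horizontal and vertical heat kernels with absorbing boundaries. In particular,

$$
p_0(s)=\frac1L\sum_{j\ge0}e^{-\kappa_j^2s},\qquad \kappa_j=\frac{(2j+1)\pi}{2L}.
$$

*Time spent in the disc.* With $*$ denoting convolution in $s$,

$$
p_0*p_0=\frac1{L^2}\sum_{j\ge0}\Big(s+\frac1{2\kappa_j^2}\Big)e^{-\kappa_j^2s}\le\Big(\frac sL+\frac{2L}{\pi^2}\Big)p_0 .\tag{17}
$$

The equality holds because both sides have Laplace transform $\tanh^2(uL)/4u^2$ at argument $u^2$.

The kernel $p_z$ is $p_0$ convolved with the density of the first passage to $z=0$. The bracket in Eq. (17) increases with $s$, so the same bracket bounds $(p_0*p_z)/p_z$. This ratio is the mean of $\int\delta(z)\,ds$ at fixed duration, and therefore

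$$
\Big\langle\int\delta(z)\,ds\Big\rangle\le\frac{\langle s\rangle}{L}+\frac{2L}{\pi^2}.\tag{18}
$$

*Duration.* We need two monotonicity properties.

First, $4\pi s\,e^{\rho^2/4s}k(s)$ is non-increasing. It is the probability that a planar Brownian bridge stays within the radial boundary. The bridge is a fixed chord plus $\sqrt s$ times a standard bridge, and the region is convex, so this event shrinks as $s$ grows.

Second, $e^{\kappa_0^2s+z^2/4s}p_z(s)$ is non-increasing. For $z=0$ this follows from the series. For other $z$, the method of images and Jacobi's triple product give

$$
e^{z^2/4s}\,\frac{p_z}{p_0}=\prod_{j\ge1}\frac{(1-e^{-a_j+y})(1-e^{-a_j-y})}{(1-e^{-a_j})^2},\qquad a_j=\frac{(2j-1)L^2}{s},\quad y=\frac{Lz}{s}.
$$

Applying $s\,\partial_s\ln$ to one factor gives $2B(a_j)-B(a_j-y)-B(a_j+y)$, where $B(a)=a/(e^a-1)$. This is non-positive because $B$ is convex.

Together, the two properties imply

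$$
s^2\,\partial_s\ln(kp_z)\le-s-\kappa_0^2s^2+(\rho^2+z^2)/4 .
$$

Multiply by $kp_z$, integrate by parts in $s$, and average over the sources. The result is $\kappa_0^2\langle s^2\rangle\le\langle s\rangle+D^2/4$, where $D^2=\langle\rho^2+z^2\rangle$. Since $\langle s\rangle^2\le\langle s^2\rangle$,

$$
\langle s\rangle\le\frac{2L^2}{\pi^2}(1+\zeta),\qquad \zeta=\sqrt{1+(\pi D/2L)^2}.\tag{19}
$$

Equations (12), (18) and (19) give

$$
\boxed{\;\bar\theta\le\frac{4}{\pi^2}(2+\zeta)\,hL\alpha+\frac{P}{2}+\frac{P^2(1+\zeta)}{2\pi^2}\;},\qquad P=\frac{V_cL}{K_*}.\tag{20}
$$

The DM distribution enters only through $D$, the rms distance of the sources weighted by their contribution to $W_\odot$. Our reference value is $D=8.2$ kpc, as for a source at the Galactic center. For $L\le5$ kpc, every distribution has $D<28.7$ kpc.

### C. Results on $\langle\sigma v\rangle$ upper limits

We use the MED diffusion coefficients of BIG and QUAINT [11, 20], listed in Table I, and leave $V_a$ free. Both have $K=K_0\beta^\eta R^\delta$, multiplied in BIG by $[1+(R/4.49)^{-32}]^{0.05}$. Their break near 250 GV only lowers the slope and affects none of the inequalities below.

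The slope of $K$ is below $2/3$ for all three species at all rigidities. We therefore take $d=2/3$, together with $R_0=1.5$ GV. We also define $K_l=K_0\,4.5^\delta$ and $\xi=R/(4.5\,\mathrm{GV})$.

**Table I.** Transport inputs and derived quantities.

| | BIG | QUAINT |
|---|---|---|
| $\delta$ | 0.498 | 0.451 |
| $\eta$ | 1 | −2.156 |
| $\log_{10}K_0$ [kpc²/Myr] | −1.446 | −1.367 |
| $L$ [kpc] | 4.645 | 4.080 |
| $V_c$ [km/s] | 0.459 | 0.239 |
| $P$ | 0.03 | 0.014 |
| Bound on $\bar\theta$, $D=8.2$ kpc | 0.72 | 0.76 |
| Bound on $\bar\theta$, any $D$ | 1.68 | 1.86 |
| $\hat I/K_l$ [(m² s sr)⁻¹] | 0.320 | 0.274 |
| $K_{\overline{\rm D}}(2\,\mathrm{GV})/K_l$ | 1.78 | 1.37 |
| $K_{\overline{\rm He}}(2\,\mathrm{GV})/K_l$ | 1.99 | 1.07 |

We take $h=100$ pc and a gas density $n_{\rm ISM}=1$ cm⁻³. The inelastic cross section is $24.7\,(1+0.584E^{-0.115}+0.856E^{-0.566})$ mb [21], with $E$ in GeV, multiplied by 1.2 to account for helium. The ratio $\Gamma/K$ peaks near 4.5 GV in BIG and 1.6 GV in QUAINT. Both models have $hL\alpha\le0.35$ and $\lambda\le0.13$, which give the depths in Table I.

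We demodulate the BESS-Polar II and PAMELA data [1, 2] with $\phi_{\rm FF}=0.6$ GV, the value used in Ref. [1]. No measured point then exceeds

$$
\hat\Phi=0.04\,\min(1,\xi^{-5/2})\ (\mathrm{m^2\,s\,sr\,GeV})^{-1}\tag{21}
$$

by more than its error. We assume that this envelope continues above the measured range.

The ratio $K_{\bar p}/K_l$ is at most $1.04\max(\xi^{-1.1},\xi^{1/2})$ in BIG and $1.05\max(1,\xi^{1/2})$ in QUAINT. Integrating these power laws against $\psi_0\hat\Phi$, below and above $\xi=1$, gives $I\le\epsilon\hat I$ with

$$
\frac{\hat I}{K_l}=0.18\times\begin{cases}1.04\,(0.734+0.977)&\text{BIG},\\ 1.05\,(0.474+0.977)&\text{QUAINT}.\end{cases}\tag{22}
$$

Here $\epsilon$ is the DM fraction of the weighted antiproton flux. Taking $\epsilon=1$ requires no model of the secondary background. We also quote results for $\epsilon=0.15$, the largest fraction per bin admitted in Ref. [22].

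For self-conjugate DM, write $W_\odot=\tfrac14\langle\sigma v\rangle(\rho_\odot/m_\chi)^2L^2\mathcal J$, so that $\mathcal J=1$ for a uniform infinite slab. With $\rho_\odot=0.385$ GeV/cm³ and $D\le8.2$ kpc, Eq. (16) gives

$$
\langle\sigma v\rangle\le\frac{16\pi m_\chi^2\,e^{\bar\theta}\epsilon\hat I}{c\,\rho_\odot^2L^2\mathcal JY}\le1.1\times10^{-24}\,\frac{\epsilon}{\mathcal JY}\Big(\frac{m_\chi}{100\ \mathrm{GeV}}\Big)^2\ \mathrm{cm^3\,s^{-1}}.\tag{23}
$$

This holds in both models, for every $V_a$.

### D. Discussion of likelihood-based maximal fluxes

Reference [10] profiles over $L$ with a log-normal penalty to obtain a limit on $\langle\sigma v\rangle$. It then evaluates the maximal fluxes at that limit and at the profiled $L$. This point does not maximize the flux, because part of the allowed likelihood difference of 3.84 has been spent on lowering $L$.

To quantify the effect, we use the approximate scaling quoted there: the flux amplitude is $a=\langle\sigma v\rangle e^{\tau}$, with $\tau=\ln(L/\hat L)$. Let the data give $\hat a\pm\sigma_a$ with $\hat a\geq0$, and put $\nu=(a-\hat a)/\sigma_a$ and $\hat\nu=\hat a/\sigma_a$. The test statistic is $\nu^2+\tau^2/\sigma_L^2$.

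Minimizing at fixed $\langle\sigma v\rangle$ gives $\tau=-\sigma_L^2\nu(\nu+\hat\nu)$. At the cross-section limit, therefore,

$$
\nu^2\big[1+\sigma_L^2(\nu+\hat\nu)^2\big]=3.84 .\tag{24}
$$

The flux limit lies instead at $\tau=0$ and $\nu=1.96$.

The interval $L=4.96^{+2.97}_{-1.77}$ kpc of Ref. [10] corresponds to $\sigma_L\simeq0.455$. For $\hat\nu=0,1,2$, Eq. (24) gives $\nu=1.59,\,1.34,\,1.13$. The 95% CL maximal fluxes are then larger than those from the profiled point by

$$
\frac{\hat\nu+1.96}{\hat\nu+\nu}=1.23,\ 1.26,\ 1.27 .\tag{25}
$$

The same factor applies to the maximal event counts. The limits on $\langle\sigma v\rangle$ in Ref. [10] are unaffected.

## V. Results on antideuteron fluxes

### A. Derivation of the ceilings

The arguments of this subsection apply to any antinucleus, and $K$, $\Gamma$, $\ell$ and $t$ now refer to that species.

*Integrated flux.* No process in Eq. (7) creates particles, so $\mathbb E_R[1]\le1$. Equation (8) gives

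$$
\int Kn_\odot\,dR\le W_\odot\mathcal N_A .\tag{26}
$$

*Differential flux.* Assume that the slope of $K$ is at most $d$ at all rigidities. Choose a rigidity $R_b$ and define

$$
b(R)=\min\big[1,(R_b/R)^{1-d}\big],\qquad M_A=\sup_R\frac{N_A}{Kb}.\tag{27}
$$

We also assume that destruction outweighs the feeding of low energies,

$$
\Gamma b\ge\partial_R(\ell Rb)+\int t(R,R')\,b(R')\,dR' ,\tag{28}
$$

and check this condition below.

Insert $n^+=M_AW(\vec x)\,b(R)$ in the left side of Eq. (5). The spatial term gives $M_AKb\,q\ge qN_A$. The gas terms are non-negative by Eq. (28), and so is the wind absorption. Reacceleration gives $M_AWw\,\partial_RS$, where

$$
S=-\frac{R^4}{K}\,\partial_R\frac{b}{R^2}=\begin{cases}2R/K,&R<R_b,\\ (3-d)\,R_b^{1-d}R^d/K,&R>R_b.\end{cases}\tag{29}
$$

Both branches are non-decreasing, and $S$ jumps upward at $R_b$. The reacceleration term is thus non-negative for every $w$.

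It follows that $n^+$ is the steady state produced by the true source plus additional non-negative sources, including one at the lowest rigidity. Adding sources cannot lower a density, so $n\le n^+$.

We now eliminate $W_\odot$ with Eq. (16). Writing $\Lambda_A=\inf_R(K_A/\beta)$, we obtain our main result:

$$
\boxed{\;\Phi_A(R)\le\frac AZ\,b(R)\,M_A\,\frac{e^{\bar\theta}I}{Y},\qquad F_A\le\frac{\mathcal N_A}{\Lambda_A}\,\frac{e^{\bar\theta}I}{Y}\;}\tag{30}
$$

Given the antiproton flux, the right sides contain neither the Alfvén speed nor the normalization of the DM density. The second inequality needs no assumption on antinucleus cross sections.

The numerical constants cannot be improved. Without gas, wind or reacceleration, $n=WN/K$ and $\bar\theta=0$. Equations (16) and (26) are then equalities, and so is the first part of Eq. (30) wherever the supremum in Eq. (27) is attained.

*Check of Eq. (28).* Since $b$ is non-increasing, $\partial_R(\ell Rb)\le b\,\partial_R(\ell R)$. The adiabatic part, $V_c/3h$, is smaller than the $V_c/2h$ contained in $\Gamma$. The ionization and Coulomb parts are positive only through the logarithmic relativistic rise, which is equivalent to a cross section below 1 mb.

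For tertiaries we take a redistribution uniform in kinetic energy. Its cross section is at most $\sigma_t$ and vanishes for $R<\mu/2$, which is below the pion threshold on hydrogen. Here $\mu$ is the mass per unit charge. The kinetic energy per unit charge obeys $1/T'\le1/R'+2\mu/R'^2$. Hence

$$
\frac{\int t\,b\,dR'}{n_{\rm ISM}\,v\,\sigma_t\,b(R)}\le\int_{\max(R,\mu/2)}^\infty\frac{b(R')}{b(R)}\frac{dR'}{T'}\le\ln\frac{2R_b}{\mu}+\frac1{1-d}+4 .\tag{31}
$$

For $R_b=4.5$ GV and $d=2/3$, this is below 9 for both antinuclei. Condition (28) thus holds if $\sigma_{\rm inel}\ge9\sigma_t+1$ mb. Antinucleus inelastic cross sections on hydrogen exceed 50 mb, so $\sigma_t\le5$ mb suffices. The standard antideuteron estimate is about 4 mb [23], and we assume the same for antihelium.

### B. Detection prospects

In both models of Table I, $K_Ab\,\max(1,R/2\,\mathrm{GV})$ is smallest at 2 GV. Therefore $M_A\le\hat N_A/K_A(2\,\mathrm{GV})$. Both models also have $\Lambda_A\ge K_l$.

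For either antinucleus, any injection spectrum, any $V_a$ and $D\le8.2$ kpc, Eq. (30) becomes

$$
\Phi_A\le0.86\,\epsilon\,\frac{\hat N_A\cdot\mathrm{GV}}{Y}\ (\mathrm{m^2\,s\,sr\,GeV}/n)^{-1},\tag{32}
$$

$$
F_A\le0.66\,\epsilon\,\frac{\mathcal N_A}{Y}\ (\mathrm{m^2\,s\,sr})^{-1}.\tag{33}
$$

For unrestricted $D$, the coefficients grow by at most a factor of 3.0 and $R_1$ rises to 1.9 GV. For the reference spectrum, the combined factor is 3.3.

GAPS has a projected antideuteron sensitivity of $2\times10^{-6}\ (\mathrm{m^2\,s\,sr\,GeV}/n)^{-1}$ at 0.05–0.25 GeV/$n$ [24]. For $\phi_{\rm FF}=0.75$ GV, the prefactor in Eq. (10) averages 0.234 over this window. By Eq. (32), a DM model can reach the sensitivity only if

$$
\epsilon\,\hat N_{\overline{\rm D}}/Y\gtrsim1.0\times10^{-5}\ \mathrm{GV^{-1}}.\tag{34}
$$

This condition applies to all masses and channels, including models designed to enhance antinuclei [22, 25]. It can be tested on generator output without propagating the spectra.

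For the reference case, the flux averaged over the GAPS window obeys

$$
\Phi^{\rm TOA}_{\overline{\rm D}}\lesssim1.1\times10^{-5}\,\epsilon\ (\mathrm{m^2\,s\,sr\,GeV}/n)^{-1}.\tag{35}
$$

At $\epsilon=0.15$ this is $1.7\times10^{-6}$. No amount of reacceleration then brings the signal appreciably above the GAPS threshold of two events. The ceiling is well above the projected AMS-02 sensitivity, so a detection there remains possible, in agreement with Ref. [10].

## VI. Results on antihelium fluxes

For the reference case, Eqs. (32) and (33) give

$$
\Phi_{\overline{\rm He}}\lesssim1.2\times10^{-8}\,\epsilon\ (\mathrm{m^2\,s\,sr\,GeV}/n)^{-1},\qquad F_{\overline{\rm He}}\lesssim4.5\times10^{-8}\,\epsilon\ (\mathrm{m^2\,s\,sr})^{-1}.\tag{36}
$$

Both are linear in the yield. Adding an equal number of antitritons to Eq. (3) would double them.

Below 0.3 GeV/$n$, modulation multiplies the differential bound by at most 0.31. The result is more than 300 times below the GAPS sensitivity of $1.3\times10^{-6}\ (\mathrm{m^2\,s\,sr\,GeV}/n)^{-1}$ [26], even if every observed antiproton comes from DM.

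The integrated bound applies to the roughly ten unpublished AMS-02 candidates discussed in Refs. [10, 13]. Consider an ideal detector with an acceptance of 0.5 m² sr, unit efficiency at all energies and no geomagnetic cutoff. In 15 years it collects $2.4\times10^8$ m² s sr, which overestimates the AMS-02 exposure. At $\epsilon=0.15$ it would expect at most 1.6 events, whatever the magnitude and location of the reacceleration.

This caps the mechanism of Ref. [13]. Reacceleration can move antihelium into a detector's energy window, but Eq. (33) already counts particles of every energy.

## VII. Conclusions

We have derived ceilings on the antinuclei fluxes from DM, Eq. (30), in terms of one weighted integral of the antiproton flux. They hold for the transport equation of Ref. [10] with any Alfvén speed, constant wind and DM distribution. Without a wind they also allow inhomogeneous and anisotropic diffusion, any halo shape and spatially varying reacceleration. In the cylinder, Eq. (20) makes them fully explicit.

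With the reference yields and a 15% DM share of the antiprotons, reacceleration cannot account for ten antihelium events at AMS-02. It can at best bring antideuterons to about the GAPS threshold. Separately, maximal fluxes obtained with the prescription of Ref. [10] should be raised by about 25% to be 95% CL limits.

The bounds have three limitations. They give no credit for the destruction of antinuclei or for spectral information in the antiproton fit, so a dedicated calculation at fixed parameters is tighter. They assume that the diffusion tensor factorizes in position and rigidity, and they do not cover accelerating winds. Finally, the quoted numbers depend on Table I, on the force-field approximation and, for the reference case, on Eq. (4). The inequalities themselves can be evaluated for any other spectrum, and for any diffusion coefficient that satisfies the stated conditions.
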